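\documentclass[11pt,leqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\def\kk{\mathbf k}
\def\mm{\mathfrak m}
\def\aa{\mathfrak a}
\def\pp{\mathfrak p}
\def\GL{\mathrm{GL}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Non-formality of determinantal rings and products on the Lascoux resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In characteristic zero, the minimal free resolution of the $t\times t$ minors of a generic matrix has no homogeneous associative product, outside the three families where a product was already known. If the matrix has at least $2t-1$ rows and $2t$ columns, $t\geq 2$, we prove moreover that the Koszul complex is not formal. Both results come from explicit Massey products.
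\end{abstract}

\section*{Introduction}

A differential graded (dg) algebra is formal if a zig-zag of quasi-isomorphisms joins it to its homology. In commutative algebra this notion is tied to a conjecture of Buchsbaum and Eisenbud \cite{BE}, according to which the minimal free resolution of a cyclic module should be an associative dg algebra. When it is, the Koszul complex of the quotient ring is formal, so its Massey products vanish. The conjecture is false in general, as shown by the obstructions of Avramov \cite{Av}. The problem that remains is to decide which of the resolutions occurring in nature have a product.

The basic example is the ideal of $t\times t$ minors of a generic $m\times n$ matrix, $m\leq n$. Its minimal resolution in characteristic zero was found by Lascoux \cite{La}. A product is known to exist in three cases. For $t=1$ the resolution is a Koszul complex. For $t=m$ it is the Eagon--Northcott complex, treated by Srinivasan \cite{Sr1}. For $m=n=t+1$ the ring is Gorenstein of codimension four, and the theorem of Kustin and Miller \cite{KM} applies. To our knowledge the other cases were open.

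\medskip

We prove that in all the other cases the Lascoux resolution has no homogeneous associative product (Theorem \ref{T:hom}). For $t\geq2$, $m\geq 2t-1$ and $n\geq 2t$ we prove that the Koszul complex is not formal (Theorem \ref{T:formal}). This rules out inhomogeneous products as well, even after localization or completion at the origin. The closest earlier result that we know is due to Srinivasan \cite{Sr2}, who showed that there is no product for the $4\times4$ Pfaffians of a generic alternating $6\times 6$ matrix. Monomial counterexamples can be found in \cite{Av} and \cite{Ka}.

Our method uses Massey products, as does Livernet's proof of the non-formality of the Swiss-cheese operad \cite{Li}. She composes one operation with another in two places, and glues the two resulting null-homotopies into a non-trivial cycle. In the small model both null-homotopies have to vanish for degree reasons, which is a contradiction. Here a linear syzygy on four columns is multiplied by a minor on the first two columns and by a minor on the last two, and the Leibniz rule does the gluing. For larger minors the Koszul complex may well be formal. We then run the same argument in a Koszul complex on only part of the variables.

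Sections 1 and 2 set up the notation and treat $2\times2$ minors. Section 3 deals with homogeneous products for every $t$. Section 4 constructs a Massey product of order $t+1$, and Section 5 gives the criterion which turns it into a proof of non-formality.

\section{Determinantal rings}

We work over a field $\kk$ of characteristic zero, with $2\leq t\leq m\leq n$, and we put $r=t-1$. Let $W$ and $U$ be vector spaces of dimensions $m$ and $n$. Let $P=\mathrm{Sym}(W\otimes U)=\kk[x_{ij}]$, let $\mm$ be the ideal of the variables, and let $B$ be the quotient of $P$ by the $t\times t$ minors of $(x_{ij})$.

The variable $x_{ij}$ has \emph{degree} $1$ and \emph{weight} $(e_i;e_j)\in\mathbb Z^m\times\mathbb Z^n$. The word degree alone always refers to this internal degree. The minimal free resolution $F$ of $B$ over $P$ is graded by weights. A \emph{product} on $F$ is a $P$-bilinear, associative, unital multiplication $F_i\times F_j\to F_{i+j}$ satisfying the Leibniz rule. It is \emph{homogeneous} if it preserves degrees. We do not ask that it be commutative or that it preserve weights.

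\subsection{Koszul complexes}
For an ideal $\aa\subset P$ generated by a given regular sequence, let $K_P(\aa)$ be the Koszul complex of that sequence and let $K(\aa)=B\otimes_PK_P(\aa)$. The Koszul complex of $B$ is
$$K=K(\mm)=B\otimes\Lambda(\theta_{ij}),\qquad d\theta_{ij}=x_{ij}.$$
Its homology is $H=\mathrm{Tor}^P(B,\kk)=F/\mm F$. If $F$ has a product, then
\begin{equation}\label{zigzag}
F/\aa F\longleftarrow F\otimes_PK_P(\aa)\longrightarrow K(\aa)
\end{equation}
are quasi-isomorphisms of dg algebras. When $\aa$ is generated by variables they preserve weights. Hence the product induced on the homology of $F/\aa F$ preserves weights, even if the product of $F$ does not. For $\aa=\mm$, diagram (\ref{zigzag}) shows that $K$ is formal. The same conclusion holds if the localization or the completion of $F$ at $\mm$ has a product.

\subsection{The homology of $K$}
Write $S_\lambda$ for the Schur functor of a partition $\lambda$, and $\lambda'$ for the conjugate partition. Lascoux's theorem (\cite{La}, \cite[Section 6.1]{We}) says that for $i\geq1$ the space $H_i$ is the sum of the representations $S_\lambda W\otimes S_\mu U$ with
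\begin{equation}\label{lascoux}
\lambda=(s+\alpha_1,\dots,s+\alpha_s,s^r,\beta'),\qquad
\mu=(s+\beta_1,\dots,s+\beta_s,s^r,\alpha').
\end{equation}
Here $s\geq1$, the partitions $\alpha,\beta$ have at most $s$ parts, and $i=s^2+|\alpha|+|\beta|$. This summand has degree $i+rs$.

A weight supported on the first $q$ rows occurs in $S_\lambda W$ only if $\lambda$ has at most $q$ parts, and likewise for columns. Call a weight \emph{small} if it is supported on the first $t+1$ rows and the first $t+2$ columns. The summands containing small weights, for $i\geq 1$, are the following.
\begin{equation}\label{table}
\begin{array}{c|ll}
i&(\lambda;\mu)&\\ \hline
1&(1^t;1^t)&\\
2&(2,1^{t-1};1^{t+1})&(1^{t+1};2,1^{t-1})\\
3&(3,1^{t-1};1^{t+2})&(2,1^t;2,1^t)\\
4&(3,1^t;2,1^{t+1})&(2^{t+1};2^{t+1})\\
5&(3,2^t;2^{t+1},1)&\\
6&(3,3,2^{t-1};2^{t+2})&
\end{array}
\end{equation}

\subsection{Notation for elements of $K$}
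Introduce variables $u_i^p$ and $v_j^p$ for $1\leq p\leq r$, and set $x_{ij}=\sum_pu_i^pv_j^p$. By the fundamental theorems of invariant theory, this identifies $B$ with the invariants of $\GL_r$ in $\kk[u,v]$. Thus $K$ is the algebra of invariants in $\kk[u,v]\otimes\Lambda(\theta)$, and
$$d=\sum_{i,p}u_i^pD_i^p,\qquad D_i^p=\sum_jv_j^p\frac{\partial}{\partial\theta_{ij}}.$$
The $D_i^p$ are anticommuting derivations. The variable $u_i^p$ has the weight of row $i$, and $v_j^p$ has the weight of column $j$.

\section{The Koszul complex of the $2\times2$ minors}\label{S:two}

In this section $t=2$, $m\geq3$ and $n\geq4$. We drop the index $p$, call the first three rows $a,b,c$, and list weights on these rows and on the first four columns. Put
$$\varphi=\theta_{a1}\theta_{a2},\qquad\varphi'=\theta_{a3}\theta_{a4},\qquad
\gamma_i=D_i(\theta_{i1}\theta_{i2}\theta_{i3}\theta_{i4}).$$
Since $D_i^2=0$, the following elements of $K$ are cycles:
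$$\begin{array}{lll}
f=u_cD_a\varphi\in K_1&\text{of weight}&(1,0,1;1,1,0,0),\\
f'=u_cD_a\varphi'\in K_1&\text{of weight}&(1,0,1;0,0,1,1),\\
y=u_a\gamma_b\in K_3&\text{of weight}&(1,3,0;1,1,1,1).
\end{array}$$
The chains $\eta=u_c\varphi\gamma_b$ and $\eta'=-u_c\gamma_b\varphi'$ satisfy
\begin{equation}\label{eta}
d\eta=fy,\qquad d\eta'=yf'.
\end{equation}
They glue to the cycle
\begin{equation}\label{glue}
\eta f'+f\eta'=-u_c^2(\varphi\,D_a\varphi'+D_a\varphi\,\varphi')\gamma_b=-u_c^2\gamma_a\gamma_b,
\end{equation}
of weight $(3,3,2;2,2,2,2)$. Relation (\ref{glue}) plays the role that the Eye Law plays in \cite{Li}.

\begin{prop}\label{P:two}
The Massey product $\langle[f],[y],[f']\rangle$ does not contain $0$. Each of the classes $[f]$, $[y]$, $[f']$ spans its weight space in $H_1$ or $H_3$.
\end{prop}

\begin{proof}
We first show that $u_c^2\gamma_a\gamma_b$ is not a boundary, using two remarks.

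(a) An element which is linear in $v$ and killed by $D_i$ is of the form $D_iq$ with $q\in\Lambda(\theta)$. This is the exactness of the Koszul complex of the $v_j$.

(b) Let $q\in\Lambda(\theta)$ have row weight $(3,3,2)$ or $(4,3,1)$, and column weight $(2,2,2,2)$. If $D_aD_bq=0$, then $q=0$. Indeed, every monomial of $q$ is divisible by $\theta_{aj}\theta_{bj}$ for some $j$, and the coefficient of $v_j^2$ in $D_aD_bq$ is $\partial^2q/\partial\theta_{aj}\partial\theta_{bj}$.

Suppose that $dw=u_c^2\gamma_a\gamma_b$ with $w\in K_7$ of the same weight. Then $w=u_aw_a+u_bw_b+u_cw_c$, where the $w_i$ are linear in $v$. We compare coefficients of monomials in $u$. The coefficient of $u_a^2$ gives $D_aw_a=0$, so $w_a=D_aq$ by (a). Replacing $w$ by $w-dq$, we may assume $w_a=0$. The coefficients of $u_b^2$ and $u_au_b$ now give $D_bw_b=D_aw_b=0$, so $w_b=0$ by (a) and (b). The coefficients of $u_au_c$ and $u_bu_c$ give $w_c=0$ in the same way. This is absurd, since $\gamma_a\gamma_b\neq0$.

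The weights of $\eta$ and $\eta'$ are small and have degree $6$. By (\ref{table}), $H_5$ vanishes in these weights. So the indeterminacy $[f]H_5+H_5[f']$ has no component in the weight of (\ref{glue}), which proves the first claim. It follows that the three classes are non-zero, and their weight spaces are lines by (\ref{table}).
\end{proof}

\section{Non-existence of a homogeneous product}

\begin{thm}\label{T:hom}
If $t\geq2$, $m\geq t+1$ and $n\geq t+2$, then $F$ has no homogeneous product.
\end{thm}

\begin{proof}
Assume that it has one. Put $z_k=x_{3+k,4+k}$ for $1\leq k\leq t-2$, and let $\aa$ be generated by all the other variables. Then $G=F/\aa F$ is a dg algebra. Choosing a basis of $F$ made of weight vectors, we write $G=H\otimes\kk[z]$. The product in $G$ of two elements of $H$ agrees with their product in $H$ modulo the $z_k$.

Let $\zeta$ be the weight of $z_1\cdots z_{t-2}$. With the conventions of Section \ref{S:two}, consider the small weights
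$$w_f=(1,0,1;1,1,0,0)+\zeta,\qquad w_{f'}=(1,0,1;0,0,1,1)+\zeta,\qquad w_y=(1,3,0;1,1,1,1)+\zeta,$$
of degrees $t$, $t$ and $t+2$. Let $\omega$ be their sum. The proof has four steps.

\medskip\noindent{\sl i) The cycles.}
By (\ref{table}) there are non-zero elements $f,f'\in H_1$ and $y\in H_3$ of these weights. They are cycles of $G$. Indeed $G_0$ has no element of positive weight in row $a$, and $G_2$ has no element whose weight is small and equal to $3$ in row $b$.

\medskip\noindent{\sl ii) The Massey product is defined.}
The weights $w_f+w_y$ and $w_y+w_{f'}$ are equal to $3$ in row $b$, and to $2$ in two of the first four columns. The first property excludes the summand $(2^{t+1};2^{t+1})$ of $H_4$, and the second excludes $(3,1^t;2,1^{t+1})$. So $G_4$ vanishes in these two weights. So does $G_5$, because they have degree $2t+2$, whereas the small weights of $H_5$ have degree $2t+3$.

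The product on the homology of $G$ preserves weights. Hence there are $\eta,\eta'\in G_5$, of degree $2t+2$, with $d\eta=fy$ and $d\eta'=yf'$. Moreover the indeterminacy of $\langle[f],[y],[f']\rangle$ has no component of weight $\omega$.

\medskip\noindent{\sl iii) It contains $0$.}
By (\ref{lascoux}), the whole of $H_5$ lies in degrees $t+4$ and $2t+3$. Therefore
$$\eta=\sum_{|e|=t-2}z^e\eta_e,\qquad\eta_e\in H_5\text{ of degree }t+4.$$
A small weight of $H_6$ is equal to $2$ in each of the first $t+2$ columns. So the part of weight $\omega$ of $G_6$ is $z_1\cdots z_{t-2}$ times the part of weight $\omega-\zeta$ of $H_6$.

The coefficient of $z_1\cdots z_{t-2}$ in $\eta f'$ is the product $\eta_{(1,\dots,1)}f'$ computed in $H$. Its component of weight $\omega-\zeta$ comes from the component of $\eta_{(1,\dots,1)}$ of weight $w_f+w_y-\zeta$. This weight is small of degree $t+4\neq2t+3$, so that component is zero. Thus $\eta f'$ has no component of weight $\omega$, and the same holds for $f\eta'$.

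By ii), every element of the Massey product then has zero component of weight $\omega$. On the other hand, computing it in the weight-graded algebra $K(\aa)$ by means of (\ref{zigzag}), we find in it an element homogeneous of weight $\omega$. This element must be $0$.

\medskip\noindent{\sl iv) It does not contain $0$.}
Let $\pp=\aa+(z_1-1,\dots,z_{t-2}-1)$ and $G'=F/\pp F$. Write the matrix in blocks $\left(\begin{smallmatrix}X&Y\\Y'&Z\end{smallmatrix}\right)$, after reordering, where $Z$ is the square block with diagonal $z_1,\dots,z_{t-2}$. Once $\det Z$ is inverted, the entries of $\bar X=X-YZ^{-1}Y'$, $Y$, $Y'$ and $Z$ form a system of coordinates. In these coordinates $B$ is defined by the $2\times2$ minors of $\bar X$, and $\pp$ is generated by the entries of $\bar X$, $Y$, $Y'$ and $Z-1$.

Together with (\ref{zigzag}), this shows that the dg algebra $G'$ is quasi-isomorphic to the Koszul complex of the $2\times2$ minors of a generic $(m-t+2)\times(n-t+2)$ matrix. The identification preserves the weights in the rows and columns of $X$.

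We claim that $f,f',y$ are not boundaries in $G'$. This complex is graded by weights modulo those of the $z_k$. If $f$ were a boundary, $H_2$ would contain a non-zero element whose weight is $w_f$ plus $\sum n_k\,\mathrm{weight}(z_k)$, with $n_k\in\mathbb Z$. Comparing degrees gives $\sum n_k=1$. Then for some $k$ this weight is at least $2$ both in row $3+k$ and in column $4+k$, which (\ref{table}) forbids. The same argument applies to $f'$. If $y$ were a boundary, $H_4$ would contain a small weight equal to $0$ in row $c$. But the two partitions $\lambda$ in the fourth line of (\ref{table}) have $t+1$ parts, so a small weight of $H_4$ is positive in each of the first $t+1$ rows.

By Proposition \ref{P:two}, the classes of $f,y,f'$ in $G'$ are therefore non-zero multiples of the classes of Section \ref{S:two}, and their Massey product does not contain $0$. Since $G\to G'$ is a morphism of dg algebras, this contradicts iii).
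\end{proof}

\section{Non-formality of the Koszul complex}

From now on $m\geq2t-1$ and $n\geq2t$. For $r\geq2$ we replace the cycle $y$ of Section \ref{S:two} by $r$ cycles $y_1,\dots,y_r$, and each null-homotopy by a cube of null-homotopies.

\subsection{Notation}
Call the first $2r+1$ rows $a,b_1,\dots,b_r,c_1,\dots,c_r$, in this order. Let $u_i$ be the vector $(u_i^1,\dots,u_i^r)$. Let $\Delta=\det(u_{c_1},\dots,u_{c_r})$, and let $\Delta_l$ be the determinant obtained by replacing $u_{c_l}$ with $u_a$. Put
$$\varphi=\theta_{a1}\cdots\theta_{at},\qquad\varphi'=\theta_{a,t+1}\cdots\theta_{a,2t},\qquad
\gamma_i=D_i^1\cdots D_i^r(\theta_{i1}\cdots\theta_{i,2t}),\qquad E_l=\sum_pu_{c_l}^pD_a^p.$$
The $\gamma_i$ are killed by $d$. The $E_l$ are anticommuting $\GL_r$-invariant derivations, and $E_1\cdots E_r=\Delta D_a^1\cdots D_a^r$.

The group $\GL_r$ acts on $\Delta$ and on the $\Delta_l$ through the determinant, and on the $\gamma_i$ through its inverse. Hence $y_l=\Delta_l\gamma_{b_l}$ is a cycle of $K$, of homological degree $t+1$ and degree $2t$.

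Let $R$ be the graded commutative algebra generated by elements $\tau_1,\dots,\tau_r$ of square zero, where $\tau_l$ has homological degree $-t-2$ and weight opposite to that of $y_l$. For $J\subset[r]=\{1,\dots,r\}$ and $N\in K\otimes R$, we write $N_J$ for the coefficient of $\prod_{l\in J}\tau_l$ in $N$.

\subsection{The null-homotopies}
Put $\varepsilon_l=\gamma_{b_l}\tau_l$. This element has homological degree $-1$ and is killed by $d$ and by all the derivations $E_1,\dots,E_r$. Define
$$Y=\sum_l\Delta_l\varepsilon_l,\qquad
N=(E_1+\Delta\varepsilon_1)\cdots(E_r+\Delta\varepsilon_r)\varphi,\qquad
N'=(E_1-\Delta\varepsilon_1)\cdots(E_r-\Delta\varepsilon_r)\varphi'.$$
These elements are invariant, so they lie in $K\otimes R$. They are homogeneous for the weight, since $E_l$ and $\Delta\varepsilon_l$ shift weights in the same way. Their homological degrees are $-1$, $1$ and $1$.

\begin{prop}\label{P:system}
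The following assertions hold.
\begin{enumerate}
\item $dY=Y^2$, $dN=NY$ and $dN'=YN'$.
\item $(NN')_{[r]}=\pm M$, where $M=\Delta^{r+1}\gamma_a\gamma_{b_1}\cdots\gamma_{b_r}$.
\item The cycle $M$ is not a boundary.
\item For $J\neq\emptyset$, the homology $H$ vanishes in the homological degree and weight of $N_J$, and in those of $N'_J$.
\end{enumerate}
\end{prop}

\begin{proof}
{\sl i) The relations.} Both $dY$ and $Y^2$ are zero. Cramer's rule reads $\Delta u_a=\sum_l\Delta_lu_{c_l}$. So, on the subalgebra generated by $\kk[u,v]$, the $\theta_{aj}$ and the $\varepsilon_l$, we have
$$\Delta(d\pm Y)=\sum_l\Delta_l(E_l\pm\Delta\varepsilon_l).$$
For a fixed sign, the operators $E_l\pm\Delta\varepsilon_l$ anticommute and have square zero. As $\Delta$ is not a zero divisor, we get $(d+Y)N=0$ and $(d-Y)N'=0$. Finally $-YN=NY$, because $Y$ and $N$ are odd.

\medskip\noindent{\sl ii) The gluing.} Let $E_l'$ and $E_l''$ denote $E_l$ acting on the first and on the second factor of $\varphi\otimes\varphi'$. Up to sign, $NN'$ is obtained by applying to $\varphi\otimes\varphi'$ the product over $l$ of the operators
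$$(E_l'+\Delta\varepsilon_l)(E_l''-\Delta\varepsilon_l)=E_l'E_l''+\Delta\varepsilon_l(E_l'+E_l''),$$
and then multiplying the two factors. By the Leibniz rule, the term containing every $\tau_l$ is
$$\pm\Delta^r\varepsilon_1\cdots\varepsilon_r\,E_1\cdots E_r(\varphi\varphi').$$
Since $E_1\cdots E_r(\varphi\varphi')=\Delta\gamma_a$, this proves (2).

\medskip\noindent{\sl iii) Non-triviality.} The weight of $M$ is supported on $2r+1$ rows and $2r+2$ columns, so we may assume $\dim W=2r+1$ and $\dim U=2r+2$. By the Cauchy formulas,
$$K=\bigoplus_{\nu,\rho}(S_\nu W\otimes S_\nu U)\otimes(S_{\rho'}W\otimes S_\rho U),$$
where $\nu$ has at most $r$ parts and $|\rho|$ is the homological degree.

The group $\GL(U)$ acts on $M$ through $\det^{r+1}$. This character occurs in $S_\nu U\otimes S_\rho U$ exactly when $\nu$ and $\rho$ are complementary in the rectangle with $2r+2$ rows and $r+1$ columns, and it then occurs once. The element $M$ has $|\nu|=r(r+1)$, which forces
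$$\nu=((r+1)^r),\qquad\rho'=((r+2)^{r+1}).$$
So $M$ is a non-zero element of $S_\nu W\otimes S_{\rho'}W$. Its weight is $\rho'$ in the second factor and $(0^{r+1},(r+1)^r)$ in the first. Both weight spaces are lines, so $M=h\otimes h_0$ with $h_0$ a highest weight vector.

By the Littlewood--Richardson rule, $S_\nu W\otimes S_{\rho'}W$ surjects onto $S_\lambda W$ for $\lambda=((r+2)^{r+1},(r+1)^r)$. The tensor product is generated by $S_\nu W\otimes h_0$ under the lowering operators. Hence the highest weight line of $S_\lambda W$ is the image of the part of weight $\lambda$ of $S_\nu W\otimes h_0$, that is, of the line spanned by $M$. Thus $M$ has a non-zero component of type $S_\lambda W\otimes\det^{r+1}$.

In the next homological degree, the character $\det^{r+1}$ requires $|\nu|=r(r+1)-1$, and then $\rho'_1=r+3$. Every constituent of $S_\nu W\otimes S_{\rho'}W$ then has first part at least $r+3$, so $S_\lambda W$ does not occur. As $d$ is equivariant, $M$ is not a boundary.

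\medskip\noindent{\sl iv) The vanishing.} The elements $N_J$ and $N'_J$ have homological degree $1+(t+2)|J|$ and degree $t+2t|J|$. The difference is $r(|J|+1)-|J|$. By (\ref{lascoux}), a non-zero class of $H$ with these degrees has $r(|J|+1)-|J|=rs$. For $J\neq\emptyset$ this forces $|J|=r$ and $s=r$.

In that case the degree is $(r+1)(2r+1)=2r^2+3r+1$, and the weight is supported on $2r+1$ rows and $2r+2$ columns. In (\ref{lascoux}) we must then have $\beta_1\leq1$ and $\alpha_1\leq2$. So the degree is $2r^2+|\alpha|+|\beta|\leq2r^2+3r$, a contradiction.
\end{proof}

Combined with Proposition \ref{P:criterion} below, this gives our second result.

\begin{thm}\label{T:formal}
If $t\geq2$, $m\geq2t-1$ and $n\geq2t$, then $K$ is not formal as an associative dg algebra. Consequently $F$ has no product, and neither has its localization or its completion at $\mm$.
\end{thm}

\section{Massey products and non-formality}

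In this section $A$ is an associative dg algebra over $\kk$ with an additional grading by weights. Formality refers to zig-zags which need not preserve weights. We use the minimal $A_\infty$-models of Kadeishvili \cite{Kad}. The following lemma is a standard piece of obstruction theory (compare \cite{Kal}).

\begin{lem}\label{L:graded}
If $A$ is formal, there is a weight-graded dg algebra $\mathcal P$, possibly without unit, with weight-preserving quasi-isomorphisms $\pi:\mathcal P\to A$ and $\psi:\mathcal P\to H(A)$ such that $\pi$ is surjective.
\end{lem}

\begin{proof}
Choose a weight-preserving minimal model $(H(A),m_2,m_3,\dots)$, and suppose that $m_i=0$ for $3\leq i<j$. By formality there is an $A_\infty$-isomorphism $g$ from it to $(H(A),m_2)$ with $g_1=\mathrm{id}$.

If the first non-zero component $g_i$, $i\geq2$, has $i<j-1$, then it is a Hochschild cocycle. Its exponential is an automorphism of $(H(A),m_2)$, which we can use to remove $g_i$. So we may assume that $g_i=0$ for $2\leq i<j-1$, and then $m_j$ is the coboundary of $\pm g_{j-1}$. It is also the coboundary of the weight-preserving part of $\pm g_{j-1}$. A weight-preserving isomorphism therefore removes $m_j$.

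Iterating, we obtain a weight-preserving $A_\infty$-quasi-isomorphism $(H(A),m_2)\to A$. Take for $\mathcal P$ the cobar-bar construction of $H(A)$, with pairs of free generators $e,de$ adjoined to make $\pi$ surjective. We let $\psi$ send these new generators to $0$.
\end{proof}

\subsection{Defining systems}
Let $R$ be a graded commutative algebra generated by homogeneous elements $\tau_1,\dots,\tau_r$, $r\geq1$, subject only to $\tau_l^2=0$.

\begin{defn}
A \emph{defining system} in $A$ consists of weight-homogeneous elements $Y,N,N'$ of $A\otimes R$, of homological degrees $-1,1,1$, where $Y$ has weight $0$ and $Y_\emptyset=0$, such that
$$dY=Y^2,\qquad dN=NY,\qquad dN'=YN'.$$
Then $NN'$ is a cycle. The \emph{value} of the system is the class of $(NN')_{[r]}$.
\end{defn}

For $r=1$ the value is, up to sign, an element of a triple Massey product. In general it is a matric Massey product in the sense of May \cite{May}, with $r+2$ entries.

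\begin{prop}\label{P:criterion}
Let $(Y,N,N')$ be a defining system in $A$. Suppose that, for every $J\neq\emptyset$, the homology $H(A)$ vanishes in the homological degree and weight of $N_J$ and in those of $N'_J$. If the value of the system is non-zero, then $A$ is not formal.
\end{prop}

\begin{proof}
Suppose that $A$ is formal, and take $\pi$ and $\psi$ as in Lemma \ref{L:graded}. We lift the system to $\mathcal P$ by induction on $|J|$, lifting $Y_J$ before $N_J$ and $N'_J$. At each step, the right-hand side of the relevant equation involves only coefficients that have already been lifted, and it is a cycle by the previous equations. For any homogeneous lift of the next coefficient, the difference between the two sides is then a cycle of $\ker\pi$. This kernel is acyclic, so the lift can be corrected.

Let $(\tilde Y,\tilde N,\tilde N')$ be the lifted system. The hypothesis gives $\psi(\tilde N_J)=\psi(\tilde N'_J)=0$ for $J\neq\emptyset$. Hence $\psi$ kills $(\tilde N\tilde N')_{[r]}$. As $\psi$ is a quasi-isomorphism, this cycle is a boundary in $\mathcal P$. Applying $\pi$ shows that the value of the system is zero.
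\end{proof}

\subsection{Conclusion}
Proposition \ref{P:system} provides a defining system in $K$ which satisfies the hypotheses of Proposition \ref{P:criterion}. So $K$ is not formal, and Theorem \ref{T:formal} follows from (\ref{zigzag}).

The bound on $m$ in that theorem is sharp. Suppose that $m\leq2t-2=2r$, and take a strictly unital, weight-preserving minimal model of $K$. By (\ref{lascoux}), a non-zero class of $H$ has $s\leq m-r\leq r$. The operation $m_j$ preserves the degree and raises the homological degree by $j-2$. For $j\geq3$ it can therefore be non-zero only if $j=ir+2$ with $i\geq1$, and on inputs with $s\geq1$ its output has $s\geq j-i\geq r+1$. So all these operations vanish and $K$ is formal.

In this range Theorem \ref{T:hom} cannot be detected by Massey products in $K$, which is why we kept the variables $z_k$. Outside the range of Theorem \ref{T:formal} our argument uses homogeneity, and we do not know whether inhomogeneous products can exist in the remaining cases of Theorem \ref{T:hom}.

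\end{document}
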